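\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Multisections from trisected edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubinstein and Tillmann showed that a closed, connected, piecewise linear $n$--manifold splits into $\lfloor n/2\rfloor+1$ handlebodies whose intersections are connected and have low-dimensional spines. We give a short proof. Subdivide a triangulation barycentrically, but cut each edge in three rather than two if $n$ is even, and colour the vertices cyclically. One local property of this colouring gives both the extra collapse needed in even dimensions and the connectivity of all intersections. The proof uses neither bistellar moves nor induction on the number of pieces, and the same triangulation gives a non-positively curved cubing of the central submanifold.
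\end{abstract}

\maketitle

\section{Introduction}

Gay and Kirby~\cite{GK} showed that a smooth, closed, oriented 4--manifold can be cut into three 1--handlebodies that meet in pairs along 3--dimensional handlebodies and all together along a surface. Such a \emph{trisection} is the 4--dimensional counterpart of a Heegaard splitting. Rubinstein and Tillmann~\cite{RT,RT2} extended both notions to piecewise linear manifolds of any dimension. This paper gives a simpler proof of their existence theorem.

We work in the piecewise linear (PL) category, and neither manifolds nor handlebodies need be orientable. A \emph{spine} of a compact manifold is a subpolyhedron of its interior onto which it collapses.

\begin{definition}[Multisection \cite{RT}]\label{def:multi}
Let $M$ be a closed, connected $n$--manifold and put $k=\lfloor n/2\rfloor$. Given submanifolds $H_0,\dots,H_k$ and a non-empty set $I\subseteq\{0,\dots,k\}$, write $H_I=\bigcap_{i\in I}H_i$. The $H_i$ form a \emph{multisection} of $M$ if:
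\begin{enumerate}
\item each $H_i$ is an $n$--ball with finitely many 1--handles attached;
\item the $H_i$ cover $M$ and their interiors are pairwise disjoint;
\item if $I$ has $r\le k$ elements, then $H_I$ is a compact, connected $(n-r+1)$--submanifold with non-empty boundary and has a spine of dimension at most $r$, and of dimension at most $r-1$ when $n=2k\ge4$ and $r=k$;
\item the \emph{central submanifold} $\Sigma=H_0\cap\dots\cap H_k$ is a closed, connected $(n-k)$--submanifold.
\end{enumerate}
\end{definition}

We have spelled out two conventions that are implicit in \cite{RT}. The spine dimensions are upper bounds, as the examples there show.\footnote{Equality can always be arranged: collapse away a collar of the boundary, order the elementary collapses of the remaining copy of $H_I$ by decreasing dimension, and stop early.} The sharper bound in (3) is not imposed on surfaces, where it would exclude everything but the sphere.

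\medskip

\textbf{Example.} (Trisecting a 4--manifold.)
Take a triangulated 4--manifold. Cut each edge into three segments and colour the four points along it $0,1,2,0$, in either direction. Cone the triangles, tetrahedra and 4--simplices in turn from their barycentres, and give these the colours $0$, $1$ and $2$ respectively. Each colour spans a graph, and the three graphs are the spines of a trisection.

For the boundary of the 5--simplex, the graphs have $26$, $30$, $21$ vertices and $60$, $90$, $60$ edges, so the handlebodies have genera $35$, $61$, $40$. The central surface has $810$ vertices and $1080$ squares, hence genus $136$. This agrees with the formula $\chi(M)=2+g(\Sigma)-\sum g(H_i)$.

\medskip

\textbf{Existence (\S\ref{sec:existence}).}
The construction in the example extends to all dimensions.

\begin{theorem}[Rubinstein--Tillmann]\label{thm:main}
If $M$ is a closed, connected PL manifold, then $M$ admits a multisection.
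\end{theorem}

\textbf{Sketch of proof.}
Colour the vertices of a triangulation with $0,\dots,k$, and let $H_i$ consist of the points at which colour $i$ has the greatest total barycentric weight. If no simplex has three vertices of one colour, then the $r$--fold intersections have spines of dimension at most $r$. The only remaining difficulty comes from $(n-1)$--simplices that miss a colour. Each of these puts an unwanted $k$--cell into a spine, and each is a wall that $\Sigma$ does not cross. The pattern $0,1,2,0$ gives every wall a free face. We collapse the $k$--cell from that face, and we connect $\Sigma$ by walking around it.\qed

\medskip

\textbf{Earlier work.}
The passage from a colouring to the pieces $H_i$ is the \emph{partition map} of \cite{RT}. In odd dimensions our subdivision is also theirs, and in dimension four our free face condition is their condition $(3_4)$. Their proof treats odd and even dimensions separately. In even dimensions it pairs up the simplices of the barycentric subdivision, performs a bistellar move on each pair, and analyses the resulting links. For connectivity it introduces a wider class of \emph{generalised multisections} and inducts on the number of pieces, passing to the boundaries of the handlebodies. What is new here is the subdivision of \S\ref{sec:colouring}, which replaces the bistellar moves, and the observation that the free faces already imply connectivity, which replaces the induction. One argument then covers both parities.

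The closest precursor of our colouring is a second construction in \cite[\S3.1]{RT}. It subdivides barycentrically twice and puts three different colours along each dual edge of the first subdivision. This requires the dual graph to be bipartite, which is the case exactly when $M$ is orientable. Our pattern begins and ends with the same colour, so it needs no global choice. On the 1--skeleton it is a \emph{star colouring} in the sense of graph theory; cf.~\cite{Wo}.

In dimension four, Bell, Hass, Rubinstein and Tillmann~\cite{BHRT} made the bistellar construction more economical, while Martini and Toriumi~\cite{MT} and Casali and Cristofori~\cite{CC} use stabilisations instead. Courte, Moussard, Ren and Zhou~\cite{CMRZ} proved the existence of a different kind of multisection, with $n-1$ pieces, introduced in \cite{BCGM}. Sadykov~\cite{Sa} determined all non-decreasing bounds on the handle indices of $r$--fold intersections that every closed $n$--manifold can satisfy. His theorem includes the bounds in (3) and improves them for even $n\ge8$. Its proof is an induction using relative decompositions, block bundles and handle trading. We do not recover that improvement.

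\begin{question}
Can Sadykov's bounds be obtained from one explicit coloured subdivision?
\end{question}

\medskip

\textbf{Non-positively curved cubings (\S\ref{sec:cubing}).}
The purpose of the second construction in \cite{RT} is to make $\Sigma$ non-positively curved. Our triangulation already has this effect, whether or not $M$ is orientable.

\begin{theorem}\label{thm:npc}
For $n\ge3$, the central submanifold of the multisection constructed in \S\ref{sec:existence} is a non-positively curved cube complex.
\end{theorem}

\section{Existence of multisections}\label{sec:existence}

We construct the colouring in \S\ref{sec:colouring}, describe the pieces that an arbitrary colouring defines in \S\ref{sec:pieces}, and combine the two in \S\ref{sec:proof}.

Two standard facts from PL topology~\cite{RS} are used. First, in a triangulation of a closed, connected $n$--manifold, all links are PL spheres, and any two $n$--simplices are joined by a chain of $n$--simplices in which consecutive ones share an $(n-1)$--face. Second, a compact $n$--submanifold that collapses onto a polyhedron in its interior is a regular neighbourhood of that polyhedron \cite[Corollary~3.30]{RS}. If the polyhedron is a connected graph, the submanifold is therefore a ball, around a maximal tree, with one 1--handle for each remaining edge.

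\subsection{Closed manifolds have good colourings}\label{sec:colouring}

\begin{lemma}\label{lem:colouring}
A closed manifold of dimension $n\ge3$ has a triangulation $T$ with vertices coloured $0,\dots,k$, where $k=\lfloor n/2\rfloor$, such that:
\begin{enumerate}
\item[(a)] no simplex has three vertices of the same colour;
\item[(b)] if an $(n-1)$--simplex $\tau$ misses a colour $h$, then $\tau$ has an $(n-2)$--face $\rho$ that carries all colours except $h$ and lies in no other $(n-1)$--simplex missing $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any triangulation $K$ and label its vertices $0$. Let $m=1$ if $n$ is odd and $m=2$ if $n$ is even. Insert $m$ points in each edge and label them $1,\dots,m$, in either direction. For $d=2,\dots,n$ in turn, subdivide each $d$--simplex of $K$ by coning its subdivided boundary from its barycentre, and label the barycentre $d+m-1$. This defines $T$; see Figure~\ref{fig:triangle}. The labels run from $0$ to $2k+1$, and adjacent vertices have different labels. The \emph{colour} of a vertex is its label modulo $k+1$. Each colour comes from two labels, which proves (a).

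Suppose the $(n-1)$--simplex $\tau$ misses the colour $h$. Its $n$ vertices have different labels, taken from the $2k$ labels other than $h$ and $h+k+1$. Hence $n=2k$ and all of these labels occur in $\tau$. Since $k\ge2$, we have $h+k+1\ge3$, so $\tau$ has two vertices $p,q$ with labels in $\{0,1,2\}$. They are consecutive points on an edge of $K$, and at least one of them, say $p$, is an inserted point. The labels along that edge read $0,1,2,0$, so
\begin{center}
\emph{no neighbour of $p$ other than $q$ has the label of $q$.}
\end{center}
Let $\rho$ be the face of $\tau$ opposite $q$. It carries all colours except $h$, because each of them occurs twice in $\tau$. An $(n-1)$--simplex that contains $\rho$ and misses $h$ has the same labels as $\tau$. Its vertex outside $\rho$ is thus a neighbour of $p$ with the label of $q$, and so it is $q$. This proves (b).
\end{proof}

\begin{figure}[ht]
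\centering
\begin{tikzpicture}[scale=0.8,
  v/.style={circle,draw,fill=white,inner sep=1.5pt,font=\small}]
\foreach \x/\y in {0/0,1.5/0,3/0,4.5/0,3.75/1.3,3/2.6,2.25/3.9,1.5/2.6,0.75/1.3}
  \draw[gray] (2.25,1.3)--(\x,\y);
\draw[thick] (0,0)--(4.5,0)--(2.25,3.9)--cycle;
\foreach \x/\y/\lab in {0/0/0,1.5/0/1,3/0/2,4.5/0/0,3.75/1.3/1,3/2.6/2,2.25/3.9/0,1.5/2.6/2,0.75/1.3/1,2.25/1.3/3}
  \node[v] at (\x,\y) {$\lab$};
\end{tikzpicture}
\caption{Labels on a triangle of $K$ when $n$ is even.}
\label{fig:triangle}
\end{figure}

\subsection{Colourings define submanifolds with spines}\label{sec:pieces}

The material in this subsection is of a classical kind (cf.~\cite{Co,RT,Sa}), and we include proofs for completeness. Let $T$ be any triangulation of a closed $n$--manifold $M$, with vertex set $V$ coloured by $0,\dots,k$. For a simplex $\tau$, write $\#\tau$ for its number of vertices and $c(\tau)$ for its set of colours. Realise $T$ in $\R^V$ with the standard basis vectors as vertices, and let $\phi_i\colon\R^V\to\R$ be the sum of the coordinates of colour $i$. Say that $i$ \emph{leads} at $x$ if $\phi_i(x)\ge\phi_j(x)$ for all $j$, and put
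\[
H_i=\{x\in M \mid i\text{ leads at }x\},\qquad \tau_I=\tau\cap H_I .
\]

The functions $\phi_i$ with $i\in c(\tau)$ map the interior of $\tau$ affinely onto the interior of the standard simplex in $\R^{c(\tau)}$, and the other $\phi_i$ vanish on $\tau$. So $\tau_I$ is non-empty exactly when $I\subseteq c(\tau)$. It is then a convex polytope with
\begin{equation}\label{eq:dim}
\dim\tau_I=\#\tau-\#I,
\end{equation}
and its interior consists of the interior points of $\tau$ at which the set of leading colours is exactly $I$. Turning its defining inequalities into equalities shows that its faces are the $\rho_J$ with $\rho\subseteq\tau$ and $I\subseteq J\subseteq c(\rho)$. These polytopes therefore form a cell decomposition of $M$, in which both $H_I$ and
\[
S_I=\bigcup_{c(\tau)=I}\tau_I
\]
are subcomplexes.

\begin{lemma}\label{lem:pieces}
If $H_I$ is non-empty, then it is a compact submanifold of dimension $n-\#I+1$, and its boundary consists of those of its points at which a colour outside $I$ also leads. It collapses onto $S_I$, which lies in its interior.
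\end{lemma}

\begin{proof}
Let $x\in H_I$ be interior to the simplex $\tau$, and let $W$ be the vector space parallel to $\tau$. The functions $\phi_i$, $i\in c(\tau)$, can be made equal at any vector of $\R^V$ by adding a vector of $W$. Hence $W$ has a complement $N$ on which they are all equal. Near $x$, the manifold $M$ coincides with $x+W+C$, where $C\subseteq N$ is the open cone on a copy of the link of $\tau$, so that $C\cong\R^{n-\dim\tau}$. Only colours of $\tau$ lead near $x$, and adding a small vector of $C$ does not change which of them do. Thus $H_I$ is the product $\tau_I\times C$ near $x$. The first assertion follows from \eqref{eq:dim} and the description of the interior of $\tau_I$. Colours outside $I$ have weight zero on $S_I$, so $S_I$ avoids the boundary.

The cells of $H_I$ outside $S_I$ are the $\tau_J$ with $I\subseteq J\subseteq c(\tau)$ and $c(\tau)\ne I$. For each such $\tau$, choose a colour $j\in c(\tau)\setminus I$, and pair each $\tau_J$ for which $j\notin J$ with its facet $\tau_{J\cup\{j\}}$. Remove the pairs in order of decreasing $\dim\tau$ and, for fixed $\tau$, of increasing $\#J$. Any third cell $\sigma_L$ of $H_I$ containing $\tau_{J\cup\{j\}}$ has either $\sigma\supsetneq\tau$, or $\sigma=\tau$ and $L\setminus\{j\}\subsetneq J$, and so has been removed earlier. Each removal is therefore an elementary collapse.
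\end{proof}

\subsection{Closed manifolds have multisections}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le1$, take $H_0=M$. If $n=2$, take a disc and the closure of its complement. For $n\ge3$, take the pieces $H_i$ defined by the colouring of Lemma~\ref{lem:colouring}.

An $n$--simplex $\Delta$ has at least $2k+1$ vertices, so by (a) it carries every colour, and $\Sigma\cap\Delta$ is a non-empty convex set. The $H_i$ cover $M$. By Lemma~\ref{lem:pieces}, their interiors are disjoint, each $H_I$ is a compact submanifold of the required dimension, $\Sigma$ is closed, and every other $H_I$ contains $\Sigma$ in its boundary.

\emph{Spines.} Let $\#I=r\le k$. If $c(\tau)=I$, then $\#\tau\le2r$ by (a). So the spine $S_I$ has dimension at most $r$ by \eqref{eq:dim}. Now let $n=2k$ and $r=k$, and let $h$ be the colour not in $I$. The $k$--cells of $S_I$ are the $\tau_I$ for which $\tau$ is an $(n-1)$--simplex missing $h$. By (b), each has a facet $\rho_I$ that lies in no other $k$--cell of $S_I$. Collapsing every $k$--cell from this facet leaves a spine of dimension at most $k-1$.

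\emph{Connectivity.} To show that $\Sigma$ is connected, it suffices to join $\Sigma\cap\Delta$ to $\Sigma\cap\Delta'$ within $\Sigma$ whenever the $n$--simplices $\Delta,\Delta'$ share an $(n-1)$--face $\tau$. If $\tau$ carries every colour, then both sets contain $\Sigma\cap\tau\ne\emptyset$. If $\tau$ misses a colour, take $\rho\subset\tau$ as in (b). The link of $\rho$ is a circle, so we can pass from $\Delta$ to $\Delta'$ by going around $\rho$ the other way, without crossing $\tau$. By (b), each $(n-1)$--simplex that we cross carries every colour, and the first case applies at each step. Hence $\Sigma$ is connected. So is every $H_I$, since it contains $\Sigma$ and is the union of the convex sets $H_I\cap\Delta$, each of which meets $\Sigma$.

Finally, each $H_i$ is connected and has a graph as a spine, so it is a ball with 1--handles attached. All four conditions of Definition~\ref{def:multi} hold.
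\end{proof}

\section{Structure of the central submanifold}\label{sec:cubing}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. This property passes to the links of its simplices. Following Gromov~\cite{Gr}, a cube complex is \emph{non-positively curved} if all of its vertex links are flag.

\begin{proof}[Proof of Theorem~\ref{thm:npc}]
The cells of $\Sigma$ are the sets $\Sigma\cap\tau$, where $\tau$ carries every colour. Such a cell is defined in $\tau$ by $\phi_0=\dots=\phi_k=\frac1{k+1}$, so it is a scaled copy of the product of the $k+1$ maximal monochromatic faces of $\tau$. By (a), it is a cube. Inclusions of cubes correspond to inclusions of simplices, and so the link in $\Sigma$ of a vertex $\Sigma\cap\rho$ is isomorphic to the link of $\rho$ in $T$. It remains to show that $T$ is flag.

Consider a set of pairwise adjacent vertices of $T$. Those outside the 1--skeleton of $K$ are the barycentres of a chain of simplices of $K$. At most two lie on the 1--skeleton of $K$, because its subdivision has no 3--cycles. If there are any, they span a vertex or segment that lies in every simplex of the chain. Coning from the barycentres in order of dimension now produces a simplex of $T$ with the given vertices.
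\end{proof}

\end{document}
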